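\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newtheorem{proposition}{\textsc{Proposition}}
\newtheorem{lemma}{\textsc{Lemma}}
\theoremstyle{remark}
\newtheorem{example}{\textsc{Example}}

\begin{document}

\title{\Large Consensus and disagreement with endogenous networks:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Bolletta and Pin, agents repeatedly choose their peers and then revise their opinions. The main result has two parts: a wide enough gap between opinions splits society forever, and opinions converge, with society divided into unanimous cliques. We give short proofs that need neither an ordering of the agents nor the permanence of network components. The original paper uses two updating rules, a DeGroot step and a within-period equilibrium. Under the DeGroot rule we prove both parts in full. Under the equilibrium rule we prove the gap result, the description of the limit, and the alternative between consensus and lasting disagreement, but not the convergence of agents who lie between the two extreme groups.
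\end{abstract}

\section{Introduction}

People who can choose whom to listen to may never come to agree. \citet{BP}, henceforth BP, study this with a model in which each link brings a benefit $V$ and each agent adapts to her peers with flexibility $f$. Their main result consists of two statements about arbitrary initial opinions. By their Proposition 1, opinions converge, and each component of the limiting network is complete and unanimous. By their Proposition 2, a gap wider than $\sqrt{V/(f(1-f))}$ is never bridged.

BP derive the first statement from a lemma saying that opinions and peer groups stay ordered, together with the claim that separate components never reconnect. For the second they compare payoffs in societies of two and three agents, at the endpoints $f=0$ and $f=1$. Example \ref{ex} below shows that opinions can cross and components can reconnect, so convergence needs a different argument.

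Our starting point is to keep the payoff as a sum over links, each of which must pay for itself. The gap result then follows by completing a square. For convergence we look only at the agents who approach the lowest limiting opinion. They must eventually stop listening to everyone else, and they do so only if everyone else is more than $r=\sqrt{V/f}$ away. An outsider who listens to them, however, moves to within $r$ of them. Links therefore cease in both directions, and we can remove the group and repeat. The argument also shows that the network becomes constant in finite time and that distinct limits are more than $r$ apart.

We fall short in one respect. BP define the update as an equilibrium among current opinions, whereas much of their dynamic analysis uses a DeGroot average of past opinions. All our steps cover both rules except one, namely that the outsider ends up where she planned to. Under the equilibrium rule, we therefore do not prove that agents between the two extreme groups converge.

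Section \ref{sec:lit} reviews earlier work, Section \ref{sec:model} sets out the model, and Section \ref{sec:results} states the results. Section \ref{sec:uniform} is an aside showing that BP's disagreement criterion for uniform initial opinions fails. Section \ref{sec:conc} concludes. The main proofs are in Appendix \ref{app:proofs} and use no outside results. Appendix \ref{app:uniform} proves the aside.

\section{Related literature}\label{sec:lit}

\subsection{Endogenous networks}

The model and the two main statements are due to BP, and we know of no other proof of them. \citet{GHS} show by example, in a different linking game, that a plausible ordered description of peer groups can fail. We need no such description.

\subsection{Convergence of averaging dynamics}

The model joins the averaging of \citet{DG} to a form of the bounded confidence of \citet{HK}. The closest argument to ours is the proof of Theorem 1 in \citet{BHT}, for the Hegselmann--Krause model. We take from it the plan of isolating the agents who approach the lowest limit and then arguing by induction. That proof uses preservation of order and symmetry of links, and both can fail here. We replace the first by counting and the second by optimality of the links.

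In effect, a link to the lowest group would be returned one period later. Delayed reciprocity is a known route to convergence; see \citet{PCC}. Some such property is needed, since \citet{ET} show that bounded-confidence dynamics with unequal radii can cycle.

\section{The model}\label{sec:model}

There are $n$ agents with initial opinions $\vec x_0\in\mathbb R^n$. Fix $V>0$ and $f\in(0,1)$, and put
\[
r=\sqrt{\frac Vf},\qquad \xi=\sqrt{\frac{V}{f(1-f)}} .
\]

\subsection{Network formation}

In period $t\ge1$, agent $i$ takes the opinions $\vec x=\vec x_{t-1}$ as given. She chooses a set $N$ of other agents and a planned opinion $y$ to maximize
\begin{equation}\label{eq:u}
\sum_{j\in N}u_{ij}(y),\qquad u_{ij}(y)=V-f(y-x_j)^2-(1-f)(y-x_i)^2 .
\end{equation}
Call her choice $(N_{i,t},y_{i,t})$. She \emph{links to} the members of $N_{i,t}$, who are her \emph{peers}. Ties are broken by any fixed rule.

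For nonempty $N$, let $\mu$ and $\sigma^2$ be the mean and variance of its opinions. The best plan is $y=(1-f)x_i+f\mu$, and it yields BP's linking payoff
\begin{equation}\label{eq:pi}
|N|\left(V-f(1-f)(\mu-x_i)^2-f\sigma^2\right).
\end{equation}
The empty set yields $0$, and in that case we set $y=x_i$.

\subsection{Opinion updating}

Let $D_t$ be the stochastic matrix whose $i$th row is uniform on $N_{i,t}$, or on $\{i\}$ if $i$ has no peers. The two updating rules are
\begin{align}
\vec x_t&=(1-f)\vec x_{t-1}+fD_t\vec x_{t-1}=\vec y_t, \tag{D}\label{D}\\
\vec x_t&=(1-f)\vec x_{t-1}+fD_t\vec x_t. \tag{E}\label{E}
\end{align}
BP define the equilibrium rule \eqref{E} in their Section 3. They use the DeGroot rule \eqref{D} in their Section 4.4 and in the proofs of their Propositions 3, 5 and 6.

In both cases $\vec x_t=W_t\vec x_{t-1}$ for a stochastic matrix $W_t$, equal to $(1-f)I+fD_t$ under \eqref{D} and to $(1-f)\sum_{k\ge0}f^kD_t^k$ under \eqref{E}. Two facts can be read off from these formulas.
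\begin{itemize}
\item[(a)] If no link leaves a set of agents, their new opinions lie between the least and the greatest of their old ones.
\item[(b)] Each agent puts weight at least $\gamma=f(1-f)/n$ on herself and on each of her peers.
\end{itemize}

\section{Results}\label{sec:results}

\subsection{The lowest group}

An agent whose peers nearly agree with her links to everyone within distance slightly more than $r$.

\begin{lemma}\label{lem:near}
There is $\varepsilon>0$, depending only on $n$, $f$ and $V$, with the following property. If an agent and all the peers she chooses begin a period within $\varepsilon$ of a point $m$, then she links to every other agent who begins it within $r+\varepsilon$ of $m$.
\end{lemma}

It follows that the lowest group can settle only by keeping everyone else at a distance.

\begin{lemma}\label{lem:low}
Under either rule, there are a nonempty set $A$ of agents, a number $m$ and a time $T$ such that $x_{i,t}\to m$ for every $i\in A$ and, for all $t\ge T$,
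\[
N_{i,t+1}=A\setminus\{i\}\quad(i\in A),\qquad x_{j,t}>m+r+\varepsilon\quad(j\notin A).
\]
\end{lemma}

\subsection{Long-run outcomes}

The next two propositions are numbered as in BP.

\begin{proposition}[Convergence]\label{prop:conv}
Under \eqref{D}, opinions converge for all $n$, $f$, $V$ and $\vec x_0$. From some period on, one agent links to another if and only if they have the same limit, so every component is complete and unanimous in the limit. Distinct limits differ by more than $r$. If the first network is empty, then $\vec x_t=\vec x_0$ for all $t$.
\end{proposition}

\begin{proposition}[Permanent disconnection]\label{prop:gap}
Under either rule, suppose that at time $t$ two consecutive opinions differ by more than $\xi$. Then in no later period is there a link between the agents below this gap and those above it.
\end{proposition}

Under the equilibrium rule we obtain the following part of Proposition \ref{prop:conv}.

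\begin{proposition}\label{prop:E}
Under \eqref{E}, exactly one of the following holds.
\begin{itemize}
\item[(i)] The network is eventually complete, and all opinions have the same limit.
\item[(ii)] A lowest and a highest group converge to limits more than $r$ apart. Eventually each of their members links precisely to the rest of her group.
\end{itemize}
Moreover, all conclusions of Proposition \ref{prop:conv} hold whenever $\vec x_t-\vec x_{t-1}\to0$. This covers every convergent trajectory and the case of an empty first network.
\end{proposition}

\subsection{Temporary disconnection}

Without a wide gap, a split in the network need not last.

\begin{example}\label{ex}
Let $f=V=0.99$ and $\vec x_0=(0,2,5,7)$. Any set of two or more agents has $\sigma^2\ge1$, so its payoff \eqref{eq:pi} is at most $0$. Each agent therefore links just to her nearest neighbor, and the first network has components $\{1,2\}$ and $\{3,4\}$. Under \eqref{D} the next profile is $(1.98,\,0.02,\,6.98,\,5.02)$, so order is not preserved.

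Suppose the two pairs never linked to each other. Under either rule they would converge to $1$ and $6$. The payoff from linking to the opposite pair would then tend to $2V(1-0.01\cdot5^2)=3V/2$, while one's partner is worth at most $V$. Hence the components reconnect.
\end{example}

\section{The case of the uniform distribution}\label{sec:uniform}

BP also study equally spaced initial opinions on $[0,1]$. We do not revisit their diameter formula or their consensus criterion for this special case. Their Proposition 6 asserts lasting disagreement for large $n$ whenever $V<f/16$. That assertion fails when $f$ is close to $1$.

\begin{proposition}\label{prop:uniform}
Under either rule, there are $f\in(0,1)$ and $0<V<f/16$ such that equally spaced opinions on $[0,1]$ reach consensus for all sufficiently large $n$.
\end{proposition}

\section{Conclusion}\label{sec:conc}

Two features of optimal linking drive the long-run results: an agent keeps no link that loses value, and a tight group ignores no one nearby. They give permanent disconnection under both updating rules and convergence under the DeGroot rule. To finish the equilibrium case, one would have to exclude an agent who links to the lowest group infinitely often and is each time kept out of its reach by the simultaneous movement of her other peers. We have neither a proof nor a counterexample.

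\appendix

\section{Proofs}\label{app:proofs}

Every chosen link satisfies
\begin{equation}\label{eq:pay}
u_{ij}(y_{i,t})\ge0\qquad(j\in N_{i,t}),
\end{equation}
since deleting a negative term would increase the sum in \eqref{eq:u}.

\subsection*{Proof of Lemma \ref{lem:near}}

Suppose the agent has $d\ge0$ peers and omits another agent $j$ with $|x_j-m|\le r+\varepsilon$. First take $\varepsilon=0$, so that her payoff is $dV$. Adding $j$ and planning $y=m+s$ changes it by
\[
V-f(x_j-m)^2+2fs(x_j-m)-(d+1)s^2 .
\]
At $s=f(x_j-m)/(d+1)$ this gain is
\[
V-f\Bigl(1-\frac f{d+1}\Bigr)(x_j-m)^2\ \ge\ \frac{fV}{n},
\]
because $f(x_j-m)^2\le V$. For each of the finitely many values of $d$, the payoffs \eqref{eq:pi} with and without $j$ are polynomials in the opinions measured from $m$. By uniform continuity on bounded sets, the gain stays positive for some $\varepsilon>0$ depending only on $n$, $f$ and $V$. This contradicts optimality. \qed

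\subsection*{Proof of Lemma \ref{lem:low}}

By (a), the least opinion is nondecreasing and bounded. Translate so that its limit is $m=0$. Let $k$ be the largest integer such that the $k$th smallest opinion tends to $0$. If $k=n$, take $A$ to be everyone and apply Lemma \ref{lem:near}.

Otherwise there is $\eta\in(0,\gamma r/2)$ such that the $(k+1)$th smallest opinion exceeds $\eta$ infinitely often. Put $\delta=\min\{\varepsilon,\gamma\eta/2\}$. Choose one of those times, $T$, so late that the $k$ smallest opinions lie in $(-\delta,\delta)$ at all times $t\ge T$. Let $A$ consist of the $k$ lowest agents at time $T$, and call the rest outsiders.

We show by induction that all outsiders are above $\eta$ at every time $t\ge T$. Suppose this holds at $t$. Then $A$ consists of the $k$ lowest agents, and its opinions lie in $(-\delta,\delta)$. By (b), anyone who is an outsider or links to one is above $\gamma\eta-\delta\ge\delta$ at time $t+1$. At most $n-k$ agents can be above $\delta$, and the outsiders already number $n-k$. So no member of $A$ links to an outsider.

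Lemma \ref{lem:near} now gives $N_{i,t+1}=A\setminus\{i\}$ for $i\in A$, and $x_{j,t}>r+\varepsilon$ for every outsider $j$. By (b) again, $x_{j,t+1}>\gamma r-\delta>\eta$, which completes the induction. Since $A$ holds the $k$ smallest opinions from time $T$ on, its opinions tend to $0$. \qed

\subsection*{Proof of Proposition \ref{prop:conv}}

We use induction on $n$, allowing any sequence of optimal choices. Take $A$, $m$ and $T$ from Lemma \ref{lem:low}, with $T$ so large that the opinions in $A$ stay below $m+\varepsilon$. If $A$ is everyone, as it is when $n=1$, we are done.

Suppose an outsider $j$ links to some $i\in A$ in a period $t+1>T$. By \eqref{eq:pay}, $f(y_{j,t+1}-x_{i,t})^2\le V$, and so
\begin{equation}\label{eq:land}
x_{j,t+1}=y_{j,t+1}\le x_{i,t}+r<m+r+\varepsilon .
\end{equation}
This contradicts Lemma \ref{lem:low}. Hence after time $T$ the set $A$ is a complete component, and its opinions tend to $m$. The outsiders link only among themselves, and their choices remain optimal when $A$ is deleted. The induction hypothesis therefore applies to them, and their limits are at least $m+r+\varepsilon$.

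Finally, an empty first network gives $\vec x_1=\vec x_0$. With a fixed tie-breaking rule, the first period then repeats forever. \qed

\subsection*{Proof of Proposition \ref{prop:gap}}

Completing the square gives
\[
u_{ij}(y)=V-f(1-f)(x_i-x_j)^2-\bigl(y-(1-f)x_i-fx_j\bigr)^2 ,
\]
which is negative for every $y$ when $|x_i-x_j|>\xi$. By \eqref{eq:pay}, no link crosses the gap in period $t+1$. By (a), applied to each side, the gap does not shrink. The claim follows by induction on time. \qed

\subsection*{Proof of Proposition \ref{prop:E}}

If the set $A$ of Lemma \ref{lem:low} is everyone, we have (i). Otherwise, applying the lemma also to $-\vec x_t$ gives (ii).

Now suppose $\vec x_t-\vec x_{t-1}\to0$. Then $\vec x_t-\vec y_t=fD_t(\vec x_t-\vec x_{t-1})\to0$. In place of \eqref{eq:land} we get $x_{j,t+1}\le x_{i,t}+r+o(1)=m+r+o(1)$, which again contradicts Lemma \ref{lem:low} for large $t$. The rest of the proof of Proposition \ref{prop:conv}, including its last paragraph, is unchanged. \qed

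\section{The uniform distribution}\label{app:uniform}

\subsection*{Proof of Proposition \ref{prop:uniform}}

Suppose the claim fails. Then there is a sequence of societies without consensus along which $f\to1$, $r\uparrow1/4$, and $n$ grows as fast as we please. By (a) and Lemma \ref{lem:low}, the range of opinions in each of them exceeds $r$ at all times. We contradict this.

By \eqref{eq:u}, the peers of an agent are the other agents in some interval. Consider an agent at $a$ in period 1, and a subinterval of $[0,1]$ with length $\lambda$ and midpoint $c$. For fixed $f$ and $r$, the payoff \eqref{eq:pi} divided by $fn$ converges uniformly, as $n\to\infty$, to
\[
\lambda\left(r^2-\lambda^2/12-(1-f)(c-a)^2\right).
\]
For each $\lambda>0$, the best $c$ is the feasible midpoint nearest to $a$. As $f\to1$ and $r\to1/4$, the best $\lambda$ tends to $1/2$, uniformly in $a$. So if $n$ grows fast enough, the agent's interval has length $1/2$ and is centered at the point of $[1/4,3/4]$ nearest to $a$, up to an error $o(1)$ that is uniform over agents.

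\medskip\noindent\textbf{Rule \eqref{E}.}
Up to this error, every such interval contains at least half of $J=[3/8,5/8]$, and contains all of $J$ when $a\in J$. Thus every row of $D_1$ gives $J$ weight at least $1/4-o(1)$, and the rows indexed by $J$ have common mass at least $1/2-o(1)$. The rows of $D_1^2$ therefore eventually have common mass at least $1/9$, so $D_1^2$ multiplies the range of any vector by at most $8/9$. The range of $\vec x_1=(1-f)\sum_kf^kD_1^k\vec x_0$ is then at most
\[
(1-f)\sum_{k\ge0}(8/9)^{\lfloor k/2\rfloor}=18(1-f),
\]
which is eventually less than $r$.

\medskip\noindent\textbf{Rule \eqref{D}.}
Rescale opinions by $z=4x-2$, so that $r\to1$. An agent's next opinion maximizes $\frac1{fn}\sum_{j\ne i}\max\{u_{ij}(y),0\}$. If the distribution of opinions converges weakly to $\nu$, this objective converges, uniformly in $i$ and in $y\in[-2,2]$, to
\[
F(y)=\int\max\{1-(y-z)^2,\,0\}\,d\nu(z).
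\]
All next opinions then lie within $o(1)$ of the set of maximizers of $F$.

After period 1, $4\nu$ is Lebesgue measure on $[-1,1]$ plus unit atoms at $\pm1$. The function $F$ is even and is nonincreasing for $y\ge1$. For $0\le s\le1$,
\[
4F(1-s)=\tfrac53+s-s^2-\tfrac13s^3 .
\]
Its maximizers are therefore $\pm b$, where $b=2-\sqrt2$ and $b^2<1/2$.

After period 2, passing to a subsequence and reflecting if necessary, $\nu$ has mass $p\ge1/2$ at $b$ and mass $1-p$ at $-b$. Now $F$ is the maximum of $0$ and three concave parabolas. Their vertices are at $b$, $-b$ and $(2p-1)b$, with respective heights $p$, $1-p$ and $1-4p(1-p)b^2$. The third height exceeds $1/2\ge1-p$, so all maximizers lie in $[0,b]$. After period 3 the range is at most $b+o(1)$, which is eventually less than $r$. \qed

\end{document}
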